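\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.14in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Graphs of surface groups that are (virtually) $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $3$--manifold groups, and the virtual $3$--manifold groups, among all finite graphs of closed hyperbolic surface groups with infinite cyclic edge groups. The gluing curves may cross themselves and each other, and the surfaces may be non-orientable. For the amalgams over powers of simple curves studied by Hruska, Stark and Tran, we find every integer that is the index of a $3$--manifold subgroup.
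\end{abstract}

\maketitle

\section{Introduction}

Gluing closed surfaces along curves gives a large supply of groups that are close to being $3$--manifold groups. Hruska--Stark--Tran \cite{HST} considered the amalgams
\begin{equation}\label{eq:amalgam}
 \pi_1(S) *_{\langle a^m=b^n\rangle} \pi_1(S'),
\end{equation}
where $S,S'$ are closed orientable hyperbolic surfaces, $a,b$ are essential simple closed curves, and $m,n\ge1$. They proved that such an amalgam is a $3$--manifold group exactly when $m,n\le 2$ and each curve raised to the power $2$ is nonseparating. They also found a $3$--manifold subgroup of index $2mn$ in every case. In this paper we remove the hypotheses on the curves, on orientability, and on the underlying graph, and we replace $2mn$ by the optimal index.

A \emph{graph of surface groups} is a finite connected graph of groups, with at least one edge, whose edge groups are infinite cyclic and whose vertex groups are fundamental groups of closed hyperbolic surfaces $S_v$. We write $G$ for its fundamental group. At each end of an edge, a generator of the edge group is conjugate to $c^{\pm m}$ for a primitive closed geodesic $c$ and an integer $m\geq1$. We call $c$ a \emph{marked curve} and $m$ the \emph{exponent} of that end. The \emph{curve graph} $\Lambda$ has the marked curves as vertices and the given edges as edges.

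A marked curve is \emph{isolated} if it is simple and meets no other marked curve. A \emph{triple point} is a point through which three or more strands of marked curves pass. Cutting $S_v$ along its marked curves gives compact surfaces with corners, called \emph{regions}. The classification is simplest when the surfaces are orientable.

\begin{thm}\label{thm:or}
Suppose every $S_v$ is orientable. Then $G$ is a $3$--manifold group if and only if both of the following hold.
\begin{enumerate}
\item All exponents at a marked curve $c$ are equal to one number $w(c)\in\{1,2\}$, and $c$ is isolated if $w(c)=2$.
\item There are no triple points, and in each region the number of corners plus the number of boundary circles along curves with $w=2$ is even.
\end{enumerate}
The group $G$ is the fundamental group of an orientable $3$--manifold if and only if all exponents are $1$ and the marked curves on each $S_v$ can be divided into two families, each consisting of disjoint simple curves.
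\end{thm}

The classification in \cite{HST} is the case of one edge joining simple curves on two surfaces. Self-intersections produce new behavior even when all exponents are $1$. For example, take $m=n=1$ in \eqref{eq:amalgam}, but let $a$ be a geodesic with one double point. The amalgam is a $3$--manifold group exactly when neither lobe of $a$ separates $S$, and the manifold can never be orientable.

One-sided curves require more bookkeeping.

\begin{defn}
A \emph{weighting} is a function $w$ from the marked curves to $\{1,2\}$, equal to $2$ on every one-sided curve, such that each edge of $\Lambda$ is of one of two types. If the edge joins $c$ to $c'$ with exponents $m$ and $n$, it is \emph{regular} if $m=w(c)$ and $n=w(c')$, and it is \emph{singular} if $m=n=1$ and $w(c)=w(c')=2$. The \emph{singular graph} consists of the curves of weight $2$ and the singular edges.
\end{defn}

\begin{thm}\label{thm:main}
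The fundamental group $G$ of a graph of surface groups is a $3$--manifold group if and only if there is a weighting with the following properties.
\begin{enumerate}
\item[(A)] For each component $C$ of the singular graph, the first Betti number of $C$ plus the number of two-sided curves in $C$ is at most $1$.
\item[(B)] Every curve of weight $2$ is isolated, except for at most two curves in each component of the singular graph that is a tree of one-sided curves.
\item[(C)] There are no triple points, and in each region the number of corners plus the number of boundary circles along two-sided curves of weight $2$ is even.
\end{enumerate}
\end{thm}

Unlike the amalgams \eqref{eq:amalgam}, these groups need not be virtually $3$--manifold groups. Call the graph of groups \emph{balanced} if there are positive integers $k(c)$ such that $k(c)/m=k(c')/n\in\Z$ whenever an edge joins $c$ to $c'$ with exponents $m$ and $n$. Equivalently, along each cycle of $\Lambda$ the exponents at the initial ends and the exponents at the terminal ends have the same product.

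\begin{thm}\label{thm:virtual}
The fundamental group $G$ of a graph of surface groups is virtually a $3$--manifold group if and only if the graph of groups is balanced, there are no triple points, and every region that is a disk has an even number of corners.
\end{thm}

By the rigidity theorem of Ha\"{\i}ssinsky--Lecuire \cite{HL}, the same conditions decide whether $G$ is quasi-isometric to the fundamental group of a compact $3$--manifold.

Finally, we return to the original family. In \eqref{eq:amalgam}, put $m^*=m/2$ if $m$ is even and $a$ is nonseparating, and $m^*=m$ otherwise. Define $n^*$ from $n$ and $b$ in the same way.

\begin{thm}\label{thm:index}
Let $G$ be the amalgam \eqref{eq:amalgam}, let $L=\lcm(m,n)$, and let $d\geq1$.
\begin{enumerate}
\item Some subgroup of index $d$ is a $3$--manifold group if and only if $\lcm(m^*,n^*)$ divides $d$.
\item Some subgroup of index $d$ is the group of an orientable $3$--manifold if and only if $L$ divides $d$, with one exception. The value $d=L$ does not occur when $a$ is separating, $m$ is even and $L/m$ is odd, or when the same holds for $b$ and $n$.
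\end{enumerate}
\end{thm}

We do not obtain a formula for the least index when the curves have self-intersections, although Theorem~\ref{thm:main} can be tested on each finite cover in turn.

Torsion-free hyperbolic groups that are $3$--manifold groups only virtually were first found by Kapovich--Kleiner \cite{KK00}. Ha\"{\i}ssinsky \cite{Hai} proved that cubulated hyperbolic groups with planar boundary are virtually Kleinian, and Hruska--Walsh \cite{HW} have a relatively hyperbolic counterpart. Otal \cite{Otal} and Cashen \cite{Cashen} gave related planarity criteria for words in free groups. The results of \cite{Hai,HW} concern finite-index subgroups and take planarity of a boundary as a hypothesis. The criteria above are finite combinatorial conditions, need no hyperbolicity of $G$, and also decide the question for $G$ itself.

\subsection{Methods of proof}

\subsubsection{$3$--manifold groups}
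Half-planes that share a boundary line acquire a cyclic order when mapped coarsely into a $3$--manifold. This is due to Kapovich--Kleiner \cite[Lemma~7.11]{KK05} and was developed further in \cite{HST2}. The idea of bounding exponents by the symmetries of this order comes from \cite{HST}. We give a direct proof of the version we need, using intersection numbers, and apply it to all the half-planes along a family of parallel lines at once. The same numbers show that surfaces attached along crossing lines lie on opposite sides, which refines the familiar obstruction from non-planar graphs at infinity \cite{BKK}. For the converse we glue $I$--bundles, as in \cite{HST}. The gluing of a two-sided curve to a one-sided curve appears for a Klein bottle in \cite{HST2}.

\subsubsection{Finite-index subgroups}
A finite cover of a graph of surfaces is another graph of surfaces, so Theorem~\ref{thm:main} turns the remaining questions into problems about covers of surfaces. For Theorem~\ref{thm:virtual} we follow Wise's use of omnipotence for balanced graphs of free groups \cite{Wise}. For Theorem~\ref{thm:index} we use Neumann's covering lemma, as \cite{HST} does.

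\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:model} describes the model spaces. Section~\ref{sec:3man} proves Theorems \ref{thm:or} and~\ref{thm:main}. Section~\ref{sec:covers} proves Theorems \ref{thm:virtual} and~\ref{thm:index}.

\section{Preliminaries}\label{sec:prelim}

A $3$--manifold is connected. It may be non-orientable, be noncompact, or have boundary. The manifolds we construct are compact.

\begin{defn}
A \emph{cyclic order} on a set is a function $\tau$, from ordered triples of distinct elements to $\{\pm1\}$, that on each finite subset records the orientations of triples in some arrangement on a circle. A pair $\{H,H'\}$ \emph{separates} $J$ from $J'$ if $\tau(H,H',J)\neq\tau(H,H',J')$. This relation between the two pairs is symmetric.
\end{defn}

\begin{lem}\label{lem:cyclic}
Let $t$ be a permutation of a cyclically ordered set. Suppose $t$ has finite orbits and multiplies $\tau$ by a sign $\epsilon$.
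\begin{enumerate}
\item If $\epsilon=1$ and $t$ has a fixed point, then $t$ is the identity.
\item If $\epsilon=-1$ and $t$ fixes distinct points $H,H'$, then $\{H,H'\}$ separates $J$ from $tJ$ for every other point $J$. In particular $tJ\ne J$.
\item If $\epsilon=1$ and $t$ interchanges $H$ and $H'$, then $\{H,H'\}$ separates $J$ from $tJ$ for every other point $J$.
\item If $\epsilon=-1$, then among any three orbits of size two, one separates the points of a second from the points of the third.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), removing the fixed point leaves an invariant linear order, and a finite orbit in a linear order is a point. In (2) and (3) we have $\tau(H,H',tJ)=-\tau(H,H',J)$. In (4), $t$ acts on six points as a reflection of a hexagon that fixes no vertex. The orbits span three parallel chords, and the middle one separates.
\end{proof}

We use three known results about covers of surfaces.

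\begin{thm}[\cite{Scott}]\label{thm:lerf}
Every finitely generated subgroup of a closed surface group is an intersection of subgroups of finite index.
\end{thm}

\begin{thm}[Omnipotence; \cite{Bajpai,Wilton}]\label{thm:omni}
Let $c_1,\dots,c_r$ be distinct unoriented primitive closed geodesics on a closed orientable hyperbolic surface $S$. There is an integer $K\geq1$ such that, for all positive integers $e_1,\dots,e_r$, some finite quotient of $\pi_1(S)$ gives each $c_i$ order exactly $Ke_i$.
\end{thm}

\begin{lem}[{\cite[Lemma~3.2]{Neumann}}]\label{lem:neumann}
Let $F$ be a compact connected orientable surface of positive genus with boundary. A degree--$d$ cover of $\partial F$ extends to a connected cover of $F$ if and only if its number of components is congruent to $d\chi(F)$ modulo $2$.
\end{lem}

\section{Model spaces}\label{sec:model}

\subsection{Construction of model spaces}

\begin{cons}
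Let $X$ be the union of the surfaces $S_v$ and one annulus for each edge, with boundary circles attached along the corresponding powers of marked curves. Then $\pi_1(X)=G$. The universal cover $\tX$ consists of \emph{planes}, which cover the surfaces, and \emph{strips}, which cover the annuli. These are the vertices and edges of the Bass--Serre tree $T$. A \emph{line} is a lift of a marked curve to a plane. It cuts its plane into two closed half-planes, called its \emph{pages}.

The lines and the strips are the vertices and edges of a locally finite graph, whose quotient by $G$ is $\Lambda$. We call each component $Y$ of this graph a \emph{book}. The natural map $Y\to T$ is locally injective, so $Y$ embeds as a subtree. In particular, $Y$ has at most one line in each plane. The \emph{pages of $Y$} are the pages of its lines. There are at least four.
\end{cons}

The stabilizer of a line $\ell$ is generated by an element $t_\ell$ that translates $\ell$. This element fixes the two pages of $\ell$ if the marked curve is two-sided, and interchanges them otherwise. A strip attached to $\ell$ with exponent $m$ has stabilizer $\langle t_\ell^m\rangle$. Since books are locally finite, $t_\ell$ has finite orbits on the pages of the book of $\ell$.

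A connected finite cover of $X$ is again a complex of this kind. Its marked curves are the \emph{elevations} of the marked curves of $X$, that is, their connected lifts as immersed circles. It has the same planes, lines and books as $X$. An exponent $m$ at $c$ becomes $m/\gcd(m,k)$ at an elevation of degree $k$.

\subsection{Corners and double covers}
Let $\Gamma$ be the union of the marked curves on a surface $S=S_v$.

\begin{lem}\label{lem:double}
Suppose $\Gamma$ has no triple points, and let $E$ be a set of isolated two-sided marked curves. There is a double cover of $\Gamma$ in which each curve of $E$ has connected preimage and each other curve $c$ has two closed lifts, one of them a preferred lift $\hat c$. The preferred lifts are simple and disjoint. The cover extends over $S$ if, in each region, the number of corners plus the number of boundary circles along $E$ is even.
\end{lem}

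\begin{proof}
Parametrize each marked curve by a circle. Over it take the connected double cover if the curve is in $E$, and otherwise the trivial double cover with one preferred sheet. At each double point, glue the fibers so that the two preferred sheets are not identified. A path in the cover then passes between preferred and non-preferred sheets exactly when its projection turns at a double point.

Let $\theta\in H^1(\Gamma;\Z/2)$ be the class of the cover. The group $H^2(S,\Gamma;\Z/2)$ has one factor $\Z/2$ for each region. The coordinate of $\delta\theta$ at a region is the value of $\theta$ on its boundary, which is the number in the statement modulo $2$. So the hypothesis gives $\delta\theta=0$, and $\theta$ extends.
\end{proof}

The \emph{crossing graph} of a plane $P$ has the lines in $P$ as vertices. Two are adjacent if they cross.

\begin{lem}\label{lem:bip}
The crossing graph of a plane $P$ over $S$ is bipartite if and only if $\Gamma$ has no triple points and every disk region has an even number of corners.
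\end{lem}

\begin{proof}
A triple point gives a triangle in the crossing graph. A disk region with $k$ corners lifts to a polygon, whose sides give a closed path of length $k$ in the crossing graph. So the conditions are necessary.

Conversely, pull back the cover of Lemma~\ref{lem:double}, with $E$ empty, to the union $\widetilde\Gamma$ of the lines in $P$. The group $H_1(\widetilde\Gamma;\Z/2)$ is generated by the boundaries of the bounded complementary components. These are convex polygons with trivial stabilizer, so they are lifts of disk regions. Hence the cover of $\widetilde\Gamma$ is trivial. Color each line by the sheet that contains its preferred lift. Crossing lines receive different colors.
\end{proof}

\section{$3$--manifold groups}\label{sec:3man}

\subsection{Coarse separation}\label{sec:sep}

In this subsection $G=\pi_1(M)$ for a $3$--manifold $M$. We replace $M$ by its interior, triangulate it, and orient its universal cover $U$. Triangulate $X$ so that the surfaces and marked curves are subcomplexes. As $X$ is $2$--dimensional, after subdivision some simplicial map $X\to M$ induces the given isomorphism of fundamental groups. Its lift $f\colon\tX\to U$ is equivariant and proper.

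Let $d$ be the simplicial path metric on $\tX$, and let $d_P$ be the hyperbolic metric on a plane $P$. By properness and cocompactness there is $R_0$ such that
\begin{equation}\label{eq:R0}
 f(p)=f(q)\quad\Longrightarrow\quad d(p,q)\le R_0 .
\end{equation}

Let $H$ be a page of a line $\ell\subset P$. Write $O(H)$ for the union of the opposite page $H^*$ with all components of $\tX\setminus P$ attached along $\ell$. This set contains all strips and all other pages of the book of $\ell$. Every path from $H$ to $O(H)$ meets $H^*$. By cocompactness, points of $P$ at bounded $d$--distance are at bounded $d_P$--distance. Hence, uniformly in $H$ and $p\in H$,
\begin{equation}\label{eq:far}
 d\bigl(p,O(H)\bigr)\to\infty\quad\text{as}\quad d_P(p,\ell)\to\infty .
\end{equation}
So for a fixed large $R$, the connected set $H^\circ=\{p\in H : d_P(p,\ell)>R\}$ satisfies
\begin{equation}\label{eq:disjoint}
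 f(H^\circ)\cap f\bigl(O(H)\bigr)=\varnothing\qquad\text{for every page $H$.}
\end{equation}

Fix a book $Y$ and an oriented line $\ell_0$ of $Y$. For a page $H$ of $Y$, let $D_H$ be the union of $H$ and the strips on the path in $Y$ from its line to $\ell_0$. Orient $D_H$ as a locally finite $2$--chain with boundary $\ell_0$. For distinct pages, $Z_{HH'}=D_H-D_{H'}$ is a cycle. Its support $|Z_{HH'}|$ is connected, and consists of $H$, $H'$ and the strips between them. Changing $\ell_0$ changes these cycles by at most a common sign.

Fix a point $o$ inside a tetrahedron of $U$. For $x\notin f(|Z_{HH'}|)$, let $s_{HH'}(x)$ be the intersection number of a path from $o$ to $x$ with $f_\#Z_{HH'}$. Since $U$ is simply connected, $s_{HH'}$ is a well-defined locally constant function. On common domains we have $s_{H'H}=-s_{HH'}$ and $s_{HH'}+s_{H'H''}=s_{HH''}$. For a third page $J$ of $Y$, the function $s_{HH'}$ is defined and constant on $f(J^\circ)$ by \eqref{eq:disjoint}. We denote this constant by $s_{HH'}(J)$.

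For pages $H_1,H_2,\dots$ we abbreviate $s_{H_iH_j}$ to $s_{ij}$, and similarly for $D$ and $Z$. Define
\[
 \tau(H_1,H_2,H_3)=s_{23}(H_1)+s_{31}(H_2)+s_{12}(H_3).
\]
This is alternating, and by additivity it does not depend on $o$. So an element $g$ stabilizing $Y$ multiplies $\tau$ by a sign $\epsilon(g)$, namely the product of its effects on the orientation of $U$ and on the common orientation of the lines of $Y$.

\begin{prop}\label{prop:order}
The function $\tau$ is a cyclic order on the pages of $Y$. For four distinct pages, $s_{HH'}(J)-s_{HH'}(J')$ equals $\pm1$ if $\{H,H'\}$ separates $J$ from $J'$, and equals $0$ otherwise.
\end{prop}

\begin{proof}
Let $H_1,\dots,H_k$ be distinct pages, with $k\geq3$. In $V=\R^k/\R(1,\dots,1)$ consider the affine lines
\[
 A_i=\{\,x\in V : x_j-x_l=s_{jl}(H_i)\text{ for all distinct }j,l\neq i\,\}.
\]
The line $A_i$ is parallel to the basis vector $e_i$. A closed polygonal path in $A=\bigcup A_i$ has the same total signed displacement along each $A_i$, measured in units of $e_i$, because it closes up in $V$. Call this number its \emph{degree}.

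We first find closed paths in $A$ whose degrees sum to $\pm1$. Let $t=t_{\ell_0}$. A power of $t$ preserves every $D_i$. So there is a $t$--invariant, $t$--cocompact subcomplex $N\subset U$ that contains $f(\ell_0)$ and the image of every triangle of $D_i$ not contained in $H_i^\circ$, for all $i$. Choose an integer function $h$ on the vertices of $N$ with $h(tx)=h(x)+1$. Let $\omega$ be the coboundary in $N$ of the indicator function of $\{h\geq0\}$. Then $\omega$ has finite support and $\omega(f_\#\ell_0)=\pm1$.

Extend $\omega$ by zero to a cochain on $U$. The finitely supported cocycle $\delta\omega$ vanishes on the triangles of $N$, and it takes the value $\pm1$ on each $f_\#D_i$. Dually, we get finitely many loops in the dual $1$--skeleton of $U$ that cross no triangle of $N$ and whose total intersection number with $f_\#D_i$ is $\pm1$.

Assign to each tetrahedron the point $x\in V$ for which $x_j-x_l$ is the value of $s_{jl}$ on its interior. This point changes along one of our loops only when the loop crosses a triangle of some $f(D_i)$. Such a triangle lies in $f(H_i^\circ)$. By \eqref{eq:disjoint}, the index $i$ is unique, and the points assigned to the two adjacent tetrahedra both lie on $A_i$. They differ by $e_i$ times the intersection number of that crossing with $f_\#D_i$. Thus the loops give closed paths in $A$, or constant paths, whose degrees sum to $\pm1$.

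Now take a closed polygonal path in $A$ of positive degree $q$ with as few sides as possible. Suppose two sides lie on the same line. If they are consecutive, they can be merged. If not, segments of that line split the path into two closed paths with fewer sides whose degrees sum to $q$. Both contradict minimality, so there is exactly one side on each line. Renumber the pages in the order of these sides. Then for some $y\in V$,
\[
 A_i=y+q(e_1+\dots+e_{i-1})+\R e_i .
\]

The vertices of this polygon have integer coordinate differences, since each lies on two of the lines and $k\geq 3$. So $q$ is an integer. If $i<j$ are not cyclically consecutive, choose $l$ strictly between them and $l'$ outside $[i,j]$. The function $x_l-x_{l'}$ is constant on $A_i$ and on $A_j$, with values differing by $q$, so these lines are disjoint. Hence $A$ is a polygon with disjoint rays attached, and the degree of every closed path is a multiple of $q$. It follows that $q=1$.

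For $j<l$ and $i\ne j,l$ we conclude that
\[
 s_{jl}(H_i)=y_j-y_l+\begin{cases}1&\text{if } j<i<l,\\ 0&\text{otherwise.}\end{cases}
\]
This gives $\tau(H_i,H_j,H_l)=-1$ whenever $i<j<l$, and both assertions follow.
\end{proof}

If $H,H^*$ are the pages of a line $\ell\subset P$, then $Z_{HH^*}$ is a fundamental cycle of $P$. So the function
\[
 s_P=s_{HH^*} \bmod 2\colon\ U\setminus f(P)\to\Z/2
\]
depends only on $P$. There is a homomorphism $\varphi_P$ from the stabilizer of $P$ to $\Z/2$ such that $s_P(gx)=s_P(x)+\varphi_P(g)$. Define the set of \emph{sides} of $\ell$ by
\[
 \sigma(\ell)=\{\,s_P(J) : J\neq H,H^*\text{ is a page of the book of }\ell\,\}\subset\Z/2 .
\]
This set is nonempty, and $\sigma(g\ell)=\sigma(\ell)+\varphi_P(g)$ for $g$ stabilizing $P$.

\begin{prop}\label{prop:cross}
If $\ell$ and $\ell'$ cross in $P$, then $\sigma(\ell)\cap\sigma(\ell')=\varnothing$.
\end{prop}

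\begin{proof}
Let $H_1,H_2$ be the pages of $\ell$, and let $H_3$ be another page of its book. Let $J$ be a page of the book of $\ell'$ that is not in $P$. The set $O(J)$ contains $P$ and everything attached to $P$ along $\ell$. So $s_{12}$, $s_{23}$ and $s_{31}$ are defined and constant on $f(J^\circ)$.

Choose a path $\beta$ from a point of $\ell'$ to $J^\circ$, and a nontrivial power $z$ of $t_{\ell'}$ that preserves $J$. Since $\ell'$ crosses $\ell$, for large $|r|$ of the appropriate sign the path $z^r\beta$ starts arbitrarily deep in $H_1$. By \eqref{eq:R0} and \eqref{eq:far}, its image then joins $f(H_1^\circ)$ to $f(J^\circ)$ while avoiding $f(O(H_1))$, which contains $f(|Z_{23}|)$. Thus $s_{23}(J)=s_{23}(H_1)$. Taking $r$ of the other sign gives $s_{31}(J)=s_{31}(H_2)$. Therefore
\[
 s_{12}(J)=-s_{23}(H_1)-s_{31}(H_2)=s_{12}(H_3)-\tau(H_1,H_2,H_3),
\]
and so $s_P(J)\neq s_P(H_3)$.
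\end{proof}

\begin{lem}\label{lem:between}
There is a constant $R_1$ with the following property. Suppose the two pages of a line $\ell\subset P$ separate two pages $J,J'$ of its book. Then the marked curve under $\ell$ is isolated, and in $T$ the vertex $P$ is within $R_1$ of the geodesic between the planes of $J$ and $J'$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:order}, $s_P(J)\neq s_P(J')$. So $\sigma(\ell)=\Z/2$, and Proposition~\ref{prop:cross} shows that no line crosses $\ell$. Also, the connected set $f(|Z_{JJ'}|)$ must meet $f(P)$. The second claim follows from \eqref{eq:R0}, since the projection $\tX\to T$ is coarsely Lipschitz.
\end{proof}

\subsection{Classification theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the two directions in turn.

\begin{center}\emph{Necessity: the weighting.}\end{center}

Suppose $G$ is a $3$--manifold group. For a book $Y$, let $K_Y\le G$ be the subgroup fixing every page of $Y$. It fixes every line of $Y$, and hence every strip of $Y$. For a line $\ell$ of $Y$, the element $t_\ell^2$ preserves the cyclic order and fixes the pages of $\ell$. So $t_\ell^2\in K_Y$ by Lemma~\ref{lem:cyclic}(1). If $c$ is the marked curve under $\ell$, define
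\[
 w(c)=[\langle t_\ell\rangle:K_Y]\in\{1,2\}.
\]
One-sided curves have weight $2$. Consider a strip of $Y$ over an edge that joins $c$ to $c'$ with exponents $m$ and $n$. The index of $K_Y$ in its stabilizer equals both $w(c)/m$ and $w(c')/n$. The edge is regular if this index is $1$, and singular if it is $2$. So $w$ is a weighting.

Let $c$ be two-sided, and let $\ell\subset P$ be a line over it. If $w(c)=1$, then $t_\ell$ fixes every page of $Y$, so $\varphi_P(t_\ell)=0$. If $w(c)=2$, then $\epsilon(t_\ell)=-1$ by Lemma~\ref{lem:cyclic}(1). By Lemma~\ref{lem:cyclic}(2), the pages of $\ell$ then separate any other page $J$ from $t_\ell J$. Hence $c$ is isolated and $\varphi_P(t_\ell)=1$. In both cases,
\begin{equation}\label{eq:phi}
 \varphi_P(t_\ell)=w(c)-1 .
\end{equation}

\begin{center}\emph{Necessity: conditions \textup{(A)} and \textup{(B)}.}\end{center}

Let $C$ be a component of the singular graph, and let $\tC$ be a component of its preimage in a book $Y$. Singular edges have both exponents equal to $1$. So $\tC\to C$ is the universal covering of graphs, and all lines of $\tC$ have the same stabilizer $\langle t\rangle$.

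\smallskip
\emph{Case 1: $C$ contains a two-sided curve.}
Let $\ell$ be a line of $\tC$ over this curve. As above, $t$ fixes the two pages of $\ell$ and no other page of $Y$. So every other line of $\tC$ lies over a one-sided curve. In particular, our curve has only one lift to $\tC$, and $C$ is a tree with exactly one two-sided curve. Any other line of $\tC$ has pages $J$ and $tJ$, which are separated by the pages of $\ell$. Separation is symmetric, so Lemma~\ref{lem:between} shows that every curve of $C$ is isolated.

\smallskip
\emph{Case 2: all curves of $C$ are one-sided and $\epsilon(t)=1$.}
By Lemma~\ref{lem:cyclic}(3), the pages of any line of $\tC$ separate each other page $J$ from $tJ$. Hence every curve of $C$ is isolated. Taking $J$ to be a page of a second line of $\tC$, Lemma~\ref{lem:between} shows that $\tC$ has diameter at most $R_1$. So $C$ is a tree.

\smallskip
\emph{Case 3: all curves of $C$ are one-sided and $\epsilon(t)=-1$.}
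Apply Lemmas \ref{lem:cyclic}(4) and~\ref{lem:between}. Among any three lines of $\tC$, one lies over an isolated curve and is within $R_1$ of the geodesic between the other two. Therefore $\tC$ has at most two ends, which forces the first Betti number of $C$ to be at most $1$. Also, at most two lines of $\tC$ lie over non-isolated curves. If $C$ is not a tree, each curve has infinitely many lifts, so all are isolated.

\smallskip
This proves (A) and (B).

\begin{center}\emph{Necessity: condition \textup{(C)}.}\end{center}

By Proposition~\ref{prop:cross}, a line that crosses another has exactly one side, and crossing lines have different sides. So there are no triple points.

Let $P$ be a plane over $S_v$, and view $\varphi_P$ as a class in $H^1(S_v;\Z/2)$. Consider a boundary circle of a region, with $k\geq1$ corners. It lifts to a path along lines $\ell_0,\ell_1,\dots,\ell_k=g\ell_0$, each crossing the next, where $g$ represents the circle. The side changes at each step, so $\varphi_P(g)=k \bmod 2$. A boundary circle without corners runs either once along an isolated two-sided curve, where \eqref{eq:phi} applies, or twice along an isolated one-sided curve, where $\varphi_P$ gives $0$. The whole boundary of a region is null-homologous modulo $2$. Summing these values proves (C).

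\begin{center}\emph{Sufficiency: simplifying the complex.}\end{center}

Suppose now that a weighting satisfies (A)--(C). We may change the attaching map of an annulus by a homotopy in the rest of the complex without changing the homotopy type \cite[Proposition~0.18]{Hatcher}.

In each component $C$ of the singular graph choose a curve $c_1$ as follows. Take the two-sided curve if there is one, otherwise a non-isolated curve if there is one, and otherwise any curve. If a non-isolated curve of $C$ remains, call it $c_2$. By (A) and (B), the curves of $C$ other than $c_1$ and $c_2$ are isolated and one-sided. Call them \emph{leaves}.

Slide annuli along the annuli of a maximal tree of $C$. In this way we make the tree a star centered at $c_1$, make the remaining singular edge (if any) a loop at $c_1$, and move to $c_1$ every end of a regular edge that lies on $C$. Exponents are unchanged. If there is a loop, then $c_1$ is isolated and one-sided, and there is no $c_2$.

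Each leaf $c$ now carries just one annulus, which joins it to $c_1$. A small M\"obius band around $c$ is the mapping cylinder of a degree--$2$ map from its boundary to $c$. So, up to homotopy equivalence, we may delete the interior of this band together with the annulus, and join the new boundary circle to $c_1^{\pm2}$ by a new annulus. Doing this for every leaf gives a complex $X'\simeq X$ made of annuli and compact surfaces $S_v'\subset S_v$.

\begin{center}\emph{Sufficiency: gluing $I$--bundles.}\end{center}

Apply Lemma~\ref{lem:double} with $E$ the set of two-sided curves of weight $2$ on $S_v$. By (B) and (C) we obtain a double cover $\widehat S_v\to S_v$, possibly disconnected. Its mapping cylinder is an $I$--bundle with boundary $\widehat S_v$. Let $N_v$ be the restriction of this bundle to $S_v'$. Then $\partial N_v$ contains the following pairwise disjoint subsurfaces.
\begin{itemize}
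\item For a two-sided curve $c$, an annulus with core homotopic to $c^{w(c)}$. This is a neighborhood of $\hat c$ if $w(c)=1$, and of the full preimage of $c$ if $w(c)=2$.
\item For a one-sided curve $c$ that is not a leaf, a M\"obius band around $\hat c$. If $c$ is isolated, there is a second band around its other lift.
\item For each leaf, the vertical boundary over the new circle of $\partial S_v'$. This is an annulus, since the double cover is trivial over that circle.
\end{itemize}

Each of these annuli contains any number of disjoint parallel annuli. A M\"obius band with core $c$ contains a smaller band together with any number of disjoint annuli with core $c^2$. Hence we can assign disjoint subsurfaces, with the correct cores, to all ends of annuli of $X'$. We assign M\"obius bands to both ends of an edge from $c_1$ to $c_2$ or of a singular loop, and annuli to all other ends.

For each annulus of $X'$, attach $F\times[0,1]$ along the two assigned subsurfaces, where $F$ is an annulus or a M\"obius band accordingly. The cores can be matched with either orientation. The result is a compact $3$--manifold homotopy equivalent to $X'$, so its fundamental group is $G$.
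\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:or}]
All curves are two-sided, so (A) says precisely that there are no singular edges. The first assertion is therefore a case of Theorem~\ref{thm:main}.

Suppose all exponents are $1$ and the curves on each $S_v$ form two families of disjoint simple curves. Place the two families on the two boundary components of $S_v\times[0,1]$, and glue along annuli as above. Reflecting an annulus across its core when necessary makes each gluing compatible with chosen orientations. So the resulting manifold is orientable.

Conversely, suppose $M$ is orientable. Then $\epsilon(t_\ell)=1$ for every line, so every weight and every exponent is $1$. We claim that $\varphi_P=0$ for each plane $P$. Let $M_v$ be the quotient of $U$ by the stabilizer $\pi_1(S_v)$ of $P$. Let $\kappa\in H^1_c(M_v;\Z)$ be Poincar\'e dual to the image of $[S_v]$. Then $\varphi_P$ is the reduction modulo $2$ of the pullback of $\kappa$ to $S_v$. For $x\in H^1(M_v;\Z)$,
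\[
 \langle \kappa\smile x,\ f_*[S_v]\rangle=\pm\langle\kappa\smile\kappa\smile x,\ [M_v]\rangle=0,
\]
because $2\,\kappa\smile\kappa=0$. The map $S_v\to M_v$ induces an isomorphism on $H^1$, and the cup product on $S_v$ is nondegenerate. So $\kappa$ pulls back to zero, as claimed.

Thus all lifts to $P$ of a non-isolated curve have the same side. Sort these curves by their side, and put the isolated curves in either family. By Proposition~\ref{prop:cross}, each family consists of disjoint simple curves.
\end{proof}

\section{Finite-index subgroups}\label{sec:covers}

\subsection{Virtual $3$--manifold groups}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Suppose a finite cover of $X$ has a $3$--manifold group as its fundamental group. Apply Section~\ref{sec:3man} to this cover. Choosing an element of $\sigma(\ell)$ for each line gives a $2$--coloring of each crossing graph, by Proposition~\ref{prop:cross}. So Lemma~\ref{lem:bip} gives the conditions on triple points and disks. For each book $Y$, the subgroup $K_Y\le G$ fixing all pages is nontrivial, since this is true in the finite-index subgroup. Put $k(c)=[\langle t_\ell\rangle:K_Y]$, where $\ell$ is a line of $Y$ over $c$. Along an edge, $k(c)/m$ and $k(c')/n$ both equal the index of $K_Y$ in the stabilizer of a strip. So the graph of groups is balanced.

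Conversely, assume the three conditions, and fix numbers $k(c)$ as in the definition of balanced. By Lemma~\ref{lem:bip}, the crossing graph of a plane over $S_v$ is bipartite. Its components fall into finitely many orbits. The stabilizer $B$ of a component is the image of the fundamental group of a component of $\Gamma$, so it is finitely generated. The subgroup $B_0$ that preserves each of the two color classes has index at most $2$ in $B$.

By Theorem~\ref{thm:lerf}, there is a normal subgroup $G_v'$ of finite index in $\pi_1(S_v)$ with $G_v'\cap B\subset B_0$ for every component. We may assume that $G_v'$ preserves orientation. Coloring one component in each $G_v'$--orbit and translating gives a $G_v'$--invariant $2$--coloring. So in the cover corresponding to $G_v'$, and in all further covers, the surface is orientable and the marked curves form two families of disjoint simple curves.

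Let $d_c$ be the order of $c$ in $\pi_1(S_v)/G_v'$. Let $K_v$ be the constant of Theorem~\ref{thm:omni} for the set of all elevations of marked curves to this cover. Choose $D$ divisible by all the products $K_vd_c$. Then $G_v'$ has a finite quotient in which every elevation of $c$ has order $Dk(c)/d_c$, for each marked curve $c$ on $S_v$. Intersect the conjugates of its kernel under $\pi_1(S_v)$. This does not change the orders, because conjugation permutes the elevations of each curve. We obtain a finite regular cover of $S_v$ in which every elevation of $c$ has degree $Dk(c)$.

Take disjoint copies of these covers so that all have the same total degree. Consider an annulus joining $c$ to $c'$ with exponents $m$ and $n$. Every component of the induced covers of its two boundary circles has degree $Dk(c)/m=Dk(c')/n$. So the covers extend across the annuli to a finite cover of $X$. All exponents in this cover equal $1$, since $m$ divides $Dk(c)$. By Theorem~\ref{thm:or}, any component has the fundamental group of an orientable $3$--manifold.
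\end{proof}

\subsection{The indices of $3$--manifold subgroups}

Let $G$ be the amalgam \eqref{eq:amalgam}. Subgroups of index $d$ are the point stabilizers of transitive actions of $G$ on $d$ points. We write $\alpha$ and $\beta$ for the permutations given by $a$ and $b$. The cycles of $\alpha$ correspond to the elevations of $a$, and their lengths are the degrees. All marked curves in the cover are isolated.

\begin{lem}\label{lem:realize}
Fix a partition of $d$ into $r$ parts. If $a$ is separating, assume $r\equiv d \pmod 2$. Then $S$ has a connected cover of degree $d$ in which the elevations of $a$ have the given parts as degrees, and each component of $S\setminus a$ has connected preimage.
\end{lem}

\begin{proof}
Cut $S$ along $a$ and apply Lemma~\ref{lem:neumann}. Each piece has positive genus. If $a$ is nonseparating, there is one piece, its Euler characteristic is even, and we ask for $2r$ boundary circles. If $a$ is separating, each piece has odd Euler characteristic, and we ask for $r$ boundary circles. In both cases the covers exist and can be reglued.
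\end{proof}

Suppose $\pi_1(S)$ and $\pi_1(S')$ act transitively on $d$ points, and $\alpha^m$ and $\beta^n$ have the same cycle type. After relabeling the points for one action, the two combine to a transitive action of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(1) Suppose the subgroup is a $3$--manifold group. By Theorem~\ref{thm:or}, each cycle length $k$ of $\alpha$ satisfies $m/\gcd(m,k)\le2$, so $m$ divides $2k$. If $m$ is odd, then $m$ divides $d$. If $m$ is even, then $m/2$ divides $d$, and an elevation has weight $2$ exactly when $k$ is an odd multiple of $m/2$. The number of such elevations is therefore congruent to $2d/m$ modulo $2$. If $a$ is separating, sum the parity condition of Theorem~\ref{thm:or} over the regions that lie above one side of $a$. Each elevation is counted once, so $2d/m$ is even. In all cases $m^*$ divides $d$, and likewise $n^*$ divides $d$.

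Conversely, suppose $m^*$ and $n^*$ divide $d$. Put $k=m/\gcd(m,2)$, and partition $d$ into $d/k$ parts equal to $k$. If $a$ is separating, then $m$ divides $d$, and $d/k\equiv d\pmod 2$. So Lemma~\ref{lem:realize} applies. If $m$ is odd, the elevations have weight $1$. If $m$ is even, they have weight $2$. In that case each region has $2d/k$ boundary circles when $a$ is nonseparating, and $d/k=2d/m$ when $a$ is separating, and both numbers are even. Make the same construction for $b$. Then $\alpha^m$ and $\beta^n$ are both the identity, so we obtain a subgroup of index $d$. It satisfies the conditions of Theorem~\ref{thm:or}.

(2) By Theorem~\ref{thm:or}, the subgroup is the group of an orientable $3$--manifold if and only if $m$ divides every cycle length of $\alpha$ and $n$ divides every cycle length of $\beta$. Suppose this holds. A cycle of $\alpha$ of length $jm$ gives $m$ cycles of $\alpha^m$ of length $j$, and similarly for $\beta$. So for each $j$, the number of $j$--cycles of $\alpha^m=\beta^n$ is divisible by $L$. Hence $L$ divides $d$.

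If $d=L$, then $\alpha^m$ must be the identity, so $\alpha$ consists of $L/m$ cycles of length $m$. When $m$ is even and $L/m$ is odd, this permutation is odd. That is impossible if $a$ is separating, since $a$ is then a product of commutators. The same applies to $b$, which proves the exception.

Conversely, let $d=Ls$, and write $s=j_1+\dots+j_r$ with all $j_i\geq1$. For each $i$, ask that $\alpha$ have $L/m$ cycles of length $j_im$ and that $\beta$ have $L/n$ cycles of length $j_in$. Then $\alpha^m$ and $\beta^n$ have the same cycle type. By Lemma~\ref{lem:realize}, it suffices to arrange that
\[
 (L/m)\,r\equiv Ls \pmod 2\quad\text{if $a$ separates,}\qquad
 (L/n)\,r\equiv Ls \pmod 2\quad\text{if $b$ separates.}
\]
The choice $r=s$ works unless $s$ is odd and one of the curves satisfies the condition in the exception. In that case $L$ is even. If $s>1$, take $r=s-1$, so that every term in the congruences is even. The remaining case $s=1$ is the exception itself.
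\end{proof}

\end{document}
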